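\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs,a4wide}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\saw}[1]{(\!(#1)\!)}
\let\eps\varepsilon
\let\thet\vartheta
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

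\begin{document}

\title{The Range of the Nu-Invariant on Extra-Twisted Connected Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every element of $\Z/48$ is the $\nu$-invariant of a closed
2-connected 7-manifold with holonomy~$G_2$. The examples are extra-twisted
connected sums. To evaluate them, we recast the formula of Goette, Nordstr\"om
and Zagier for the extended nu-invariant in cohomological terms. For simply
connected sums all Dedekind sums cancel and three integers remain: one from the
Hodge structure of each building block, and the signature of a form on the
polarising lattices. Together with the boundedness of fibred Calabi-Yau
threefolds, the formula also shows that the extended nu-invariant takes only
finitely many values on extra-twisted connected sums.
\end{abstract}

\maketitle

Little is known about which $G_2$-structures on a closed 7-manifold can be
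deformed to torsion-free ones. Crowley and Nordstr\"om~\cite{CN} attached to
every $G_2$-structure a homotopy invariant $\nu\in\Z/48$, and asked which of its
values occur for metrics with holonomy~$G_2$. Any missing value would give a new
obstruction. Crowley, Goette and Nordstr\"om~\cite{CGN} lifted $\nu$ to an
integer $\bar\nu$ for such metrics, and asked whether the range of $\bar\nu$ is
finite.

This paper answers the first question completely, and the second for
extra-twisted connected sums. Both answers rest on a new form of the main theorem
of Goette, Nordstr\"om and Zagier~\cite{GNZ}. They express $\bar\nu$ through
trigonometric sums over isolated fixpoints, a classical Dedekind sum and a count
of angles. We replace these by Hodge numbers and a signature.

\subsection*{Extra-twisted connected sums}

The construction generalises the twisted connected sums of Kovalev~\cite{Kov}
and of Corti, Haskins, Nordstr\"om and Pacini~\cite{CHNP2}. It was developed
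in~\cite{Nor} for involutions and in~\cite{GNZ} for all cyclic groups. Its input
is a pair of \emph{blocks}: projective threefolds $Z_\pm$ with an anticanonical K3
fibre $\Sigma_\pm$ that is fixed pointwise by a group $\Gamma_\pm\cong\Z/k_\pm$.
The complements $V_\pm=Z_\pm\setminus\Sigma_\pm$ are asymptotically cylindrical
Calabi-Yau manifolds, and one glues $(V_+\times S^1)/\Gamma_+$ to
$(V_-\times S^1)/\Gamma_-$ along a cross-section $\Sigma\times T^2$.

The identification of the K3 surfaces places the images $N_\pm$ of $H^2(Z_\pm)$
in a common K3 lattice~$L$. The identification of the tori is described by units
$\eps_\pm$ modulo $k_\pm$ and by integers $p,q>0$ and $r_\pm\ge0$ with
$pq+r_+r_-=k_+k_-$; see Section~\ref{sec:glue}. The result is a closed manifold
$M$ with holonomy $G_2$ and fundamental group~$\Z/p$. We call
\[
  x_+=\frac{r_-}{k_+}\qquad\text{and}\qquad x_-=\frac{r_+}{k_-}
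\]
the \emph{slopes} of the gluing. A simply connected torus matching is determined
by its slopes.

\subsection*{The values of the nu-invariant}

For a metric with holonomy $G_2$, the extended nu-invariant of~\cite{CGN} is the
combination of the eta-invariants of the odd signature operator and the Dirac
operator given by
\[
  \bar\nu(M)=3\eta(B_M)-24\eta(D_M)\in\Z\;,\qquad\text{and}\qquad
  \nu(M)\equiv\bar\nu(M)+24\mod 48\;.
\]
Ordinary twisted connected sums have $\nu=24$ by~\cite{CN}. The examples with
$k_\pm\le2$ in~\cite{CGN,Nor} have $\nu$ divisible by~$3$, as do the Joyce
manifolds treated by Scaduto~\cite{Sca}. In~\cite{GNZ}, all odd classes are
realised, with finite fundamental groups allowed. Some even classes occur there
too, on quotients of ordinary twisted connected sums, and the authors expect that
blocks of higher Picard rank should give all of them. As far as we know, no simply
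connected example had been found in any of the sixteen even classes prime to~$3$.

\begin{Thm}\label{Thm:values}
Every integer between $-24$ and $24$ is the extended nu-invariant of a closed
2-connected 7-manifold with holonomy~$G_2$. In particular, $\nu$ takes all
$48$ values on such manifolds.
\end{Thm}

The examples are listed in Table~\ref{tab:main}, and each can be checked by hand.
They match a block of Picard rank~$1$, which carries the large automorphism group,
with a block of Picard rank up to~$9$. We also find a 2-connected example with
$\bar\nu=-134$, and one with fundamental group $\Z/4$ and $\bar\nu=-170$. The large
values singled out in~\cite{GNZ} are $-111$ (simply connected) and~$-151$.

\subsection*{A cohomological formula for $\bar\nu$}

Let $\gamma$ generate the group $\Gamma\cong\Z/k$ of a block $Z$, and let
$h^{2,1}_a$ be the multiplicity of $e^{2\pi ia/k}$ as an eigenvalue of $\gamma^*$
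on $H^{2,1}(Z)$. Put
\begin{equation}\label{eq:Delta}
  \Delta(Z,\gamma)=\sum_{a=1}^{k-1}\Bigl(6-\frac{12a}k\Bigr)\,h^{2,1}_a\;.
\end{equation}
In an extra-twisted connected sum, let $\gamma_\pm\in\Gamma_\pm$ be the generator
that turns the exterior circle by $2\pi/k_\pm$, and write
$\Delta_\pm=\Delta(Z_\pm,\gamma_\pm)$. On the abstract direct sum
$(N_+\oplus N_-)\otimes\R$, the intersection form of $L$ defines a quadratic form
\begin{equation}\label{eq:Q}
  Q(y_+,y_-)=x_+\,y_+^2+2\,y_+\cdot y_-+x_-\,y_-^2\;.
\end{equation}
As usual, $s(b,p)$ denotes the Dedekind sum.

\begin{Thm}\label{Thm:formula}
Let $M$ be an extra-twisted connected sum with gluing data normalised as above,
and put $b=(r_-+\eps_+p)/k_+\in\Z$. Then
\begin{equation}\label{eq:general}
  \bar\nu(M)=\Delta_++\Delta_--3\sign Q-\frac{24}p\,(x_++x_-)+288\,s(b,p)\;.
\end{equation}
If $M$ is simply connected, then $\delta_\pm=\Delta_\pm-24x_\pm$ are integers, and
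\begin{equation}\label{eq:simple}
  \bar\nu(M)=\delta_++\delta_--3\sign Q\;.
\end{equation}
\end{Thm}

We deduce this from the formula of~\cite{GNZ}; no new analysis is needed. The
holomorphic Lefschetz formula turns each fixpoint contribution into $\Delta_\pm$
plus a Dedekind sum. These two Dedekind sums and the one in~\cite{GNZ} belong to
three sides of a lattice quadrilateral, so reciprocity trades them for the fourth
side. The integrality of $\delta_\pm$ is equivalent to a congruence that
\cite[Section~4]{GNZ} verifies for the examples treated there. We prove it for all
blocks.

\subsection*{Finiteness}

Formula~\eqref{eq:general} bounds $\bar\nu$ in terms of $k_\pm$ and $b_3(Z_\pm)$.
We bound $k_\pm$ by a monodromy argument. The Betti numbers are bounded by a theorem
of Engel, Filipazzi, Greer, Mauri and Svaldi~\cite{EFGMS}.

\begin{Thm}\label{Thm:finite}
The group of any block has order at most~$66$. The extended nu-invariant takes only
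finitely many values on the class of all extra-twisted connected sums of blocks.
\end{Thm}

This was known for $k_\pm\le2$ by~\cite{CGN}. So Theorem~\ref{Thm:values} cannot be
extended to all integers by this construction, whatever blocks are found in future.

\subsection*{Scope}

The following points are left open.
\begin{enumerate}
\item We do not determine the exact range of $\bar\nu$ on extra-twisted connected
sums. The bound from Theorem~\ref{Thm:finite} is not explicit, and we do not claim
that $66$ is optimal. For arbitrary $G_2$-manifolds we prove no bound.
\item We do not compute $H^4(M)$ or $p_1(M)$, so we say nothing about which of
the examples are diffeomorphic.
\item We do not construct coboundaries. Work in progress on coboundaries for a
class of extra-twisted connected sums was announced in~\cite{NorTalk}.
\end{enumerate}

\subsection*{Organisation}

Section~\ref{sec:xtcs} fixes conventions and states what we use from~\cite{GNZ}.
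Theorem~\ref{Thm:formula} is proved in Section~\ref{sec:nu}, and
Theorem~\ref{Thm:finite} in Section~\ref{sec:finite}. Section~\ref{sec:ex} contains
the examples and the proof of Theorem~\ref{Thm:values}, which does not depend
on~\cite{EFGMS}. Three lemmas of a classical nature are proved in
Section~\ref{sec:proofs}.

\section{Extra-twisted connected sums}\label{sec:xtcs}

\subsection{Blocks}\label{sec:blockdef}

Cohomology has integer coefficients unless stated otherwise.

\begin{dfn}
A \emph{block} is a smooth projective threefold $Z$ with a morphism
$f\colon Z\to\PP^1$ and a faithful action of $\Gamma\cong\Z/k$, such that
$\Sigma=f^*(\infty)$ is a smooth anticanonical K3 surface, the class $[\Sigma]$ is
indivisible, and $\Gamma$ fixes $\Sigma$ pointwise. Its \emph{polarising lattice}
$N$ is the image of $H^2(Z)\to H^2(\Sigma)$. The block is \emph{plain} if the kernel
of this map is $\Z[\Sigma]$, the sublattice $N$ is primitive, and $H^3(Z)$ is
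torsion-free.
\end{dfn}

Every building block with automorphisms in the sense of~\cite[Section~1.2]{GNZ} is
a block, and every plain block is such a building block.

We record some basic properties. Because $[\Sigma]$ is indivisible, the
multiplicities in each fibre of $f$ have no common factor. Smooth fibres are simply
connected, so the fundamental group of their union is generated by loops around the
critical values. Each such loop is killed by the components of the corresponding
fibre. Hence $Z$ and $V=Z\setminus\Sigma$ are simply connected. Moreover
$H^{3,0}(Z)=0$ and $\chi(\mathcal O_Z)=c_1c_2/24=1$, so $H^{u,0}(Z)=0$ for all $u>0$.

The group $\Gamma$ acts faithfully on the normal bundle of $\Sigma$, and hence on
$\PP^1$. Up to scale there is a unique meromorphic 3-form $\Omega$ with a simple pole
along $\Sigma$ and no other poles. It has no zeros, and it is $\Gamma$-invariant
because its residue is. So stabilisers of points of $V$ act on the tangent spaces
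with determinant~$1$.

\subsection{The gluing data}\label{sec:glue}

We follow~\cite[Section~1.3]{GNZ}. A \emph{torus matching} is a lattice $\Lambda$ in
a Euclidean plane with two pairs of orthogonal primitive vectors
$(\mu_\pm,\lambda_\pm)$, which represent the exterior and interior circles of the two
sides. We require that $\lambda_\pm$ and
$\beta_\pm=(\mu_\pm+\eps_\pm\lambda_\pm)/k_\pm$ form two oppositely oriented bases
of~$\Lambda$. The integers $p$, $q$, $r_\pm$ are defined by
\begin{equation}\label{eq:gluing}
  k_+\mu_-=r_+\mu_++q\lambda_+\;,\qquad k_+\lambda_-=p\mu_+-r_-\lambda_+\;,
\end{equation}
and satisfy $pq+r_+r_-=k_+k_-$. The \emph{gluing angle} $\thet\notin\pi\Z$ is the
angle between $\mu_+$ and~$\mu_-$.

By~\cite[Section~3.2]{GNZ}, after possibly reversing the orientation of $M$ and
conjugating a block, we may assume that $p,q>0$, and that $r_+,r_-$ are both positive
or both zero. We call such data \emph{normalised}. Then $\thet\in(0,\frac\pi2]$ and
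$\cos^2\thet=x_+x_-$. The generator $\gamma_\pm$ acts on the normal bundle of
$\Sigma_\pm$ by $e^{-2\pi i\eps_\pm/k_\pm}$; see~\cite[Section~2.3]{GNZ}. If $p=1$,
then $\eps_\pm\equiv-r_\mp$ modulo $k_\pm$, so $\gamma_\pm$ acts there by
$e^{2\pi ix_\pm}$.

\begin{lem}\label{lem:slopes}
Any two positive rationals with $x_+x_-<1$ are the slopes of a normalised torus
matching with $p=1$, where $k_\pm$ is the denominator of $x_\pm$.
\end{lem}

\begin{proof}
Let $\Lambda=\Z\lambda_+\oplus\Z\lambda_-$ with $|\lambda_\pm|^2=1/x_\pm$ and
$\langle\lambda_+,\lambda_-\rangle=-1$. This is positive definite. The vectors
$\mu_\pm=k_\pm(\lambda_\mp+x_\pm\lambda_\pm)$ are primitive and orthogonal to
$\lambda_\pm$. Taking $\eps_\pm=-r_\mp$ gives $\beta_\pm=\lambda_\mp$, and
\eqref{eq:gluing} holds with $p=1$.
\end{proof}

The next statement combines~\cite[Theorem~D]{HHN} with
\cite[Sections~1.1--1.3 and~5.1]{GNZ}.

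\begin{thm}\label{thm:glue}
Let $Z_\pm$ be blocks whose K3 surfaces are identified by a diffeomorphism. Let
$(\omega^I_\pm,\omega^J_\pm,\omega^K_\pm)$ be hyper-K\"ahler structures such that
$\omega^J_\pm+i\omega^K_\pm$ is holomorphic on $\Sigma_\pm$, the class
$[\omega^I_\pm]$ extends to a K\"ahler class on $Z_\pm$, and
\begin{equation}\label{eq:hk}
  \omega^K_-=-\omega^K_+\;,\qquad
  \omega^I_-+i\omega^J_-=e^{i\thet}(\omega^I_+-i\omega^J_+)\;.
\end{equation}
Then each normalised torus matching with orders $k_\pm$ and angle $\thet$ gives a
closed manifold $M$ with holonomy $G_2$ and $\pi_1(M)\cong\Z/p$. If $p=1$, both blocks
are plain, $N_+\cap N_-=0$, and $N_++N_-$ is primitive in $L$, then $M$ is
2-connected.
\end{thm}

\subsection{The formula of Goette, Nordstr\"om and Zagier}

For $0<j<k$, let $V^{0,j}$ be the set of isolated fixpoints of $\gamma^j$ in $V$. At
such a point, write the eigenvalues of $\gamma^j$ as $e^{i\alpha_1}$,
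$e^{i\alpha_2}$, $e^{i\alpha_3}$ with $\alpha_1+\alpha_2+\alpha_3\in4\pi\Z$, and put
\begin{equation}\label{eq:D}
  D_\gamma(V)=\frac3k\sum_{j=1}^{k-1}\cot\frac{\pi j}k\sum_{V^{0,j}}
  \frac{\prod_l\cos\frac{\alpha_l}2-1}{\prod_l\sin\frac{\alpha_l}2}\;.
\end{equation}
Let $L^-\subset L\otimes\R$ be the negative definite orthogonal complement of the
hyper-K\"ahler classes. The product of the reflections in $N_+$ and $N_-$ preserves
$L^-$. Let $\alpha^-_1,\dots,\alpha^-_{19}\in(-\pi,\pi]$ be the arguments of its
eigenvalues there. For $\rho=\pi-2\thet>0$ put
\begin{equation}\label{eq:m}
  m_\rho=\#\{j\mid\alpha^-_j\in\{2\thet,\pi\}\}-1
  +2\,\#\{j\mid\alpha^-_j\in(2\thet,\pi)\}\;,
\end{equation}
and put $m_0=0$. Let $\eps_+^*$ be an inverse of $\eps_+$ modulo $k_+$.

\begin{thm}[{\cite[Theorem~3]{GNZ}}]\label{thm:GNZ}
For normalised gluing data and $A=(r_+-\eps_+^*q)/k_+\in\Z$,
\[
  \bar\nu(M)=D_{\gamma_+}(V_+)+D_{\gamma_-}(V_-)+3m_\rho
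  +24\Bigl(12\,s(A,q)-\frac{r_-}{k_-q}-\frac{r_+}{k_+q}\Bigr)\;.
\]
\end{thm}

\section{Rewriting the extended nu-invariant}\label{sec:nu}

We treat the terms of Theorem~\ref{thm:GNZ} in turn. Throughout, we set $\cot t=0$ for
$t\in\pi\Z$. Let $\saw t$ be the sawtooth function, equal to $t-\frac12$ on $(0,1)$
and to $0$ on~$\Z$. We use the standard formulas~\cite{RG}
\begin{equation}\label{eq:cot}
  \saw{a/m}=-\frac1{2m}\sum_{j\bmod m}\cot\frac{\pi j}m\sin\frac{2\pi aj}m\;,\qquad
  s(w,m)=\frac1{4m}\sum_{j\bmod m}\cot\frac{\pi j}m\cot\frac{\pi jw}m\;.
\end{equation}
We use the second one also if $d=\gcd(w,m)>1$. Then $s(w,m)=s(w/d,m/d)$, by the
multiplication formula for the cotangent.

\subsection{The fixpoint contribution}

If $\phi$ is a constructible function, we write
$\int\phi\,d\chi=\sum_cc\,\chi_c(\phi^{-1}(c))$, where $\chi_c$ is the Euler
characteristic with compact supports. For an automorphism $g$ of a smooth projective
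variety $X$, not necessarily connected, put
\[
  T_X(g)=\sum_{u,v}(-1)^{u+v}\,u\,\tr\bigl(g^*|H^{u,v}(X)\bigr)\;.
\]
The same weighted sum of Hodge numbers appears in the work of Maillot and
Roessler~\cite{MR} on periods with complex multiplication. The following known
consequence of the holomorphic Lefschetz formula is proved in
Section~\ref{sec:proofs}.

\begin{lem}\label{lem:lef}
If $g$ has finite order and $e^{i\alpha_l}$ denote its eigenvalues on $T_zX$ for
$z\in X^g$, then
\[
  T_X(g)=\frac12\int_{X^g}\sum_l\Bigl(1-i\cot\frac{\alpha_l}2\Bigr)\,d\chi\;.
\]
\end{lem}

Now let $\Gamma=\langle\gamma\rangle\cong\Z/k$ act on $X$. For $z\in X$, let $m=m(z)$ be
the order of the stabiliser $\Gamma_z$. Write the eigenvalues of its generator
$\gamma^{k/m}$ on $T_zX$ as $e^{2\pi iw_l/m}$, and call the $w_l$ the \emph{weights}
at~$z$. Each stratum with given $m$ and given weights covers its image in $X/\Gamma$
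with degree $k/m$. So for any function $\phi(g,z)$ that depends only on $g$ and the
stratum of~$z$,
\begin{equation}\label{eq:avg}
  \frac1k\sum_{g\in\Gamma}\int_{X^g}\phi(g,z)\,d\chi
  =\int_{X/\Gamma}\frac1m\sum_{g\in\Gamma_z}\phi(g,z)\,d\chi\;.
\end{equation}

\begin{prop}\label{prop:hodge}
Let $Z$ be a block, and let $\gamma$ act on the normal bundle of $\Sigma$ by
$e^{-2\pi i\eps/k}$. Then
\begin{align}
  \Delta(Z,\gamma)&=D_\gamma(V)-288\,s(\eps,k)\label{eq:DeltaD}\\
  &=12\int_{Z/\Gamma}\sum_{l=1}^3s(w_l,m)\,d\chi\label{eq:DeltaInt}\\
  &=-288\,s(\eps,k)+12\sum_{[z]}\sum_{l=1}^3s(w_l,m)\;,\label{eq:DeltaPts}
\end{align}
where $[z]$ runs over the orbits of those points of $V$ that are isolated in the
fixpoint set of their stabiliser.
\end{prop}

\begin{proof}
The spaces $H^{u,u}(Z)$ are real representations. The only other non-zero Hodge groups
are $H^{2,1}$ and its conjugate $H^{1,2}$. Hence
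$\operatorname{Im}T_Z(g)=-\operatorname{Im}\tr(g^*|H^{2,1})$, and Lemma~\ref{lem:lef}
for $g=\gamma^j$ gives
\[
  \sum_ah^{2,1}_a\sin\frac{2\pi aj}k
  =\frac12\int_{Z^{\gamma^j}}\sum_l\cot\frac{\alpha_l}2\,d\chi\;.
\]
Multiply by $\frac6k\cot\frac{\pi j}k$ and sum over $j$. By~\eqref{eq:cot}, the left side
becomes $-12\sum_ah^{2,1}_a\saw{a/k}=\Delta(Z,\gamma)$. So
\begin{equation}\label{eq:DeltaCot}
  \Delta(Z,\gamma)=\frac3k\sum_{j=1}^{k-1}\cot\frac{\pi j}k
  \int_{Z^{\gamma^j}}\sum_l\cot\frac{\alpha_l}2\,d\chi\;.
\end{equation}
The components of $Z^{\gamma^j}$ are $\Sigma$, curves in $V$, and isolated points in~$V$.
Since $\chi(\Sigma)=24$, the first contributes $-288\,s(\eps,k)$ in total. Along a curve
the angles are $0,\alpha,-\alpha$, so the integrand vanishes. At an isolated point,
expanding $\cos\frac{\alpha_1+\alpha_2+\alpha_3}2=1$ shows that the fraction
in~\eqref{eq:D} equals $\sum_l\cot\frac{\alpha_l}2$. This proves~\eqref{eq:DeltaD}.

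Applying~\eqref{eq:avg} and~\eqref{eq:cot} to~\eqref{eq:DeltaCot}
gives~\eqref{eq:DeltaInt}. At a point of $V$ where one weight vanishes, the other two are
opposite and the integrand is zero. This gives~\eqref{eq:DeltaPts}.
\end{proof}

\subsection{Integrality}

\begin{prop}\label{prop:int}
In the situation of Proposition~\ref{prop:hodge}, we have
$\Delta(Z,\gamma)+24\eps/k\in\Z$.
\end{prop}

\begin{proof}
If $w/m=w'/m'$ in lowest terms, let $\iota(w/m)\in\Q/\Z$ be the class of $w'^*/m'$, where
$w'w'^*\equiv1$ modulo~$m'$. Recall that
\begin{equation}\label{eq:smod}
  12\,s(w,m)\equiv w/m+\iota(w/m)\mod\Z\;;
\end{equation}
this is the integrality of Rademacher's function~\eqref{eq:Phi} below.

First let $\Gamma$ act on any smooth projective $X$. The function $T_X$ is a virtual
character, so it contains the character $\gamma\mapsto e^{2\pi i/k}$ with integer
multiplicity. By Lemma~\ref{lem:lef} and~\eqref{eq:avg}, this multiplicity is
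\[
  \int_{X/\Gamma}\sum_l\frac1{2m}\sum_{j\bmod m}e^{-2\pi ij/m}
  \Bigl(1-i\cot\frac{\pi jw_l}m\Bigr)\,d\chi\;.
\]
If $\gcd(w_l,m)>1$, the bracket has a period smaller than $m$, and the $l$-th term
vanishes. Otherwise, the term equals $\frac12$ for $m=1$, and $\saw{w_l^*/m}$ for $m>1$
by~\eqref{eq:cot}. In both cases it is congruent to $\iota(w_l/m)+\frac12$.

For each divisor $d$ of $k$, apply this to the fixpoint set $X\subset Z$ of the subgroup
$\Gamma_d$ of order $d$, with the action of $\Gamma/\Gamma_d$. At a point of $X$ the new
stabiliser has order $m/d$, and the weights are those $w_l/d$ for which $d\mid w_l$. Thus
\[
  \int_{Z/\Gamma}\;\sum_{l\colon\gcd(w_l,m)=d}
  \Bigl(\iota(w_l/m)+\frac12\Bigr)\,d\chi\equiv0\mod\Z\;.
\]
Now sum over $d$. The terms $\frac12$ add up to $\frac32\chi(Z/\Gamma)$. This is an
integer, because the invariant cohomology of $Z$ satisfies Poincar\'e duality in real
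dimension~$6$, which makes $\chi(Z/\Gamma)$ even. Hence
$\int_{Z/\Gamma}\sum_l\iota(w_l/m)\,d\chi\equiv0$. By~\eqref{eq:DeltaInt}
and~\eqref{eq:smod},
\[
  \Delta(Z,\gamma)\equiv\int_{Z/\Gamma}\sum_l\frac{w_l}m\,d\chi\mod\Z\;.
\]
The integrand is an integer on $V$, and is congruent to $-\eps/k$ on~$\Sigma$.
\end{proof}

By~\eqref{eq:DeltaD} and~\eqref{eq:smod}, the proposition says that
$D_\gamma(V)-24\eps^*/k\in\Z$. This is the form in which the congruence appears
in~\cite{GNZ}.

\subsection{Reciprocity for a quadrilateral}

Let $u,v$ be independent primitive vectors in an oriented lattice of rank~$2$. Choose $u'$
with $\det(u,u')=1$, write $v=au+cu'$, and put $S(u,v)=12\sign(c)\,s(a,|c|)$. Then
$S(v,u)=-S(u,v)$. The next lemma is a form of Rademacher's three-term relation; see
Section~\ref{sec:proofs}.

\begin{lem}\label{lem:three}
If $u,v,w$ are primitive and $c_1=\det(u,v)$, $c_2=\det(v,w)$, $c_3=\det(w,u)$ are
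non-zero, then
\[
  S(u,v)+S(v,w)+S(w,u)=3\sign(c_1c_2c_3)-\frac{c_1^2+c_2^2+c_3^2}{c_1c_2c_3}\;.
\]
\end{lem}

\begin{prop}\label{prop:recip}
For a normalised torus matching,
\[
  12\bigl(s(\eps_+,k_+)+s(A,q)+s(\eps_-,k_-)-s(b,p)\bigr)
  =\frac{r_+}{k_+q}+\frac{r_-}{k_-q}-\frac{x_++x_-}p\;.
\]
\end{prop}

\begin{proof}
Orient $\Lambda$ so that $\det(\beta_+,\lambda_+)=1$; then $\det(\lambda_-,\beta_-)=1$. The
vector $\mu_+'=(\eps_+^*\mu_++\lambda_+)/k_+$ lies in $\Lambda$ and has
$\det(\mu_+,\mu_+')=1$. By~\eqref{eq:gluing},
\[
  \mu_\pm=-\eps_\pm\lambda_\pm+k_\pm\beta_\pm\;,\qquad
  \mu_-=A\mu_++q\mu_+'\;,\qquad \lambda_-=-b\lambda_++p\beta_+\;.
\]
In particular $b\in\Z$, and the left side of the claim equals
\[
  S(\lambda_+,\mu_+)+S(\mu_+,\mu_-)+S(\mu_-,\lambda_-)+S(\lambda_-,\lambda_+)\;.
\]
If $r_\pm=0$, then $\mu_-=\lambda_+$ and $\lambda_-=\mu_+$, so both sides vanish. Otherwise
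apply Lemma~\ref{lem:three} to $(\lambda_+,\mu_+,\mu_-)$ and to
$(\lambda_+,\mu_-,\lambda_-)$. The determinants are $(-k_+,q,r_+)$ and $(-r_+,-k_-,p)$.
Adding the results gives
\[
  \frac{k_+^2+q^2+r_+^2}{k_+qr_+}-\frac{r_+^2+k_-^2+p^2}{r_+k_-p}
  =\frac{r_+}{k_+q}-\frac{r_+}{k_-p}
  +\frac1{r_+}\Bigl(\frac{k_+}q-\frac p{k_-}\Bigr)
  +\frac1{r_+}\Bigl(\frac q{k_+}-\frac{k_-}p\Bigr)\;.
\]
Since $k_+k_--pq=r_+r_-$, the last two terms are $\frac{r_-}{k_-q}$ and
$-\frac{r_-}{k_+p}$.
\end{proof}

\subsection{The configuration term}

\begin{prop}\label{prop:sign}
For normalised gluing data, $m_\rho=-\sign Q$.
\end{prop}

\begin{proof}
If $\thet=\frac\pi2$, then $x_\pm=0$. So $Q$ changes sign under $y_-\mapsto-y_-$, and both
sides vanish.

Now let $x_\pm>0$, and scale the hyper-K\"ahler classes to have square~$1$. The space
$N_\pm\otimes\R$ contains $[\omega^I_\pm]$ and is orthogonal to $[\omega^J_\pm]$ and
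$[\omega^K_\pm]$. It therefore splits as $\R[\omega^I_\pm]\oplus N'_\pm$ with
$N'_\pm\subset L^-$, and $Q$ splits accordingly. On the span of the two K\"ahler classes, $Q$
has matrix
$\bigl(\begin{smallmatrix}x_+&\cos\thet\\\cos\thet&x_-\end{smallmatrix}\bigr)$, of rank and
signature~$1$. This accounts for the term $-1$ in~\eqref{eq:m}.

By the singular value decomposition, $N'_+$ and $N'_-$ have orthonormal bases for the negated
intersection form with the following property. Some basis vectors form pairs, one from each
space, at angles $\psi\in[0,\frac\pi2)$, and all other products between the two bases vanish.

An unpaired vector contributes $-1$ to $\sign Q$, and one configuration angle~$\pi$. A pair
contributes the block
$-\bigl(\begin{smallmatrix}x_+&\cos\psi\\\cos\psi&x_-\end{smallmatrix}\bigr)$ to $Q$. Its
signature is $-2$, $-1$ or $0$ for $\psi>\thet$, $\psi=\thet$ or $\psi<\thet$, respectively. On
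the span of the pair, the product of the reflections is a rotation by $2\psi$, so the pair
contributes $2$, $1$ or $0$ to~\eqref{eq:m} in the same three cases. On the rest of $L^-$ the
product is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:formula}]
Substitute~\eqref{eq:DeltaD} and Proposition~\ref{prop:sign} into Theorem~\ref{thm:GNZ}, and
apply Proposition~\ref{prop:recip}. This gives~\eqref{eq:general}. If $p=1$, then $s(b,p)=0$
and $x_\pm\equiv-\eps_\pm/k_\pm$ modulo $\Z$, so $\delta_\pm\in\Z$ by
Proposition~\ref{prop:int}.
\end{proof}

\section{Finiteness}\label{sec:finite}

\subsection{The order of the group}

The following argument uses the familiar relation between the log canonical threshold of a
fibre and the monodromy around it.

\begin{prop}\label{prop:66}
Every block has $k\le66$.
\end{prop}

\begin{proof}
Choose a coordinate $t$ on $\PP^1\setminus\{\infty\}$ in which $\Gamma$ acts by roots of unity.
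Let $U=\{0<|t|<t_0\}$ be small. Then $f^{-1}(U)/\Gamma$ is a smooth projective family of K3
surfaces over a punctured disc with coordinate $z=t^k$. The relative algebraic 2-form
$\omega=\Omega/(dt/t)$ is invariant, so it descends to this family.

By the regularity and monodromy theorems, on each sector the class of $\omega_z$ has a convergent
expansion $\sum z^\alpha(\log z)^jv_{\alpha,j}$ with flat sections $v_{\alpha,j}$. Here $j$ is
bounded, the exponents $\alpha$ are rational and form a discrete set that is bounded below, and
each $e^{2\pi i\alpha}$ is an eigenvalue of the monodromy. Let $\alpha$ be the least exponent that
occurs. By Schmid's norm estimates~\cite[Theorem~6.6]{Sch}, the Hodge norm agrees with a flat norm
up to factors bounded by powers of $\bigl|\log|z|\bigr|$. So
$\int\omega_z\wedge\bar\omega_z$ equals $|t|^{2k\alpha}$ up to such factors. Consequently,
\[
  \int_{f^{-1}(U)}|t|^{-2c}\,\bigl|\Omega\wedge\bar\Omega\bigr|
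\]
converges for $c<k\alpha$ and diverges for $c>k\alpha$.

On the other hand, $\Omega$ is holomorphic and has no zeros near $f^{-1}(0)$. So the integral
converges for small $c>0$ and diverges for $c=1$. Hence $0<\alpha\le1/k$, and the order $m$ of
$e^{2\pi i\alpha}$ is at least $k$. This root of unity is an eigenvalue of an integer matrix of
size~$22$. So $\varphi(m)\le22$ for Euler's function $\varphi$, which forces $m\le66$.
\end{proof}

\subsection{Bounding the Hodge numbers}

We use the following result only for smooth simply connected threefolds fibred in K3 surfaces.

\begin{thm}[{\cite[Corollary~8.3]{EFGMS}}]\label{thm:EFGMS}
Projective Calabi-Yau threefolds that admit a fibration form a bounded family. In particular,
their Betti numbers are bounded.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{Thm:finite}]
The first claim is Proposition~\ref{prop:66}. For the second, we may assume that the gluing data are
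normalised, since this changes $\bar\nu$ at most by a sign. As $pq+r_+r_-=k_+k_-\le66^2$, the last
two terms of~\eqref{eq:general} are bounded. We also have $|\sign Q|\le40$, and
$|\Delta(Z,\gamma)|\le3b_3(Z)$ by~\eqref{eq:Delta}.

It remains to bound $b_3(Z)$. Let $X\to Z$ be the double cover branched along two smooth fibres. It
is smooth and projective with trivial canonical bundle, and it is fibred over $\PP^1$ with the same
fibres as $Z$. The argument of Section~\ref{sec:blockdef} shows that $X$ is simply connected. So
Theorem~\ref{thm:EFGMS} bounds $b_3(X)$, and $b_3(Z)\le b_3(X)$ by transfer.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Families of blocks}\label{sec:blocks}

The topology of our blocks is controlled by a Lefschetz theorem for cyclic covers, which is proved in
Section~\ref{sec:proofs}.

\begin{lem}\label{lem:cover}
Let $\mathcal L$ be an ample line bundle on a smooth projective variety $X$ of dimension $n$, and let
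$Y\to X$ be the cyclic cover branched along a smooth divisor in $|\mathcal L^k|$. Then
$H_j(Y)\to H_j(X)$ is bijective for $j<n$ and surjective for $j=n$.
\end{lem}

Most of the blocks come from the usual blow-up construction~\cite{Kov,CHNP2}. Suppose that $\Gamma$
acts on a smooth projective threefold $Y$ and fixes a smooth anticanonical K3 surface $\Sigma$
pointwise. Let a second anticanonical divisor cut out a smooth connected curve $C\subset\Sigma$. Then
the blow-up $Z\subset Y\times\PP^1$ along $C$ is a block, with
\[
  H^2(Z)=H^2(Y)\oplus\Z[\Sigma]\qquad\text{and}\qquad H^3(Z)\cong H^3(Y)\oplus H^1(C)\;.
\]
The restriction to $\Sigma$ of an ample class on $Y$ extends to a K\"ahler class on~$Z$. On the
exceptional divisor, the points with non-trivial stabiliser form two curves fixed by all of $\Gamma$.
So the sum in~\eqref{eq:DeltaPts} can be computed on~$Y$.

Let $x\in\Q$ have a denominator $k$ that divides the order of the group of a block. Restrict to the
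subgroup of order $k$, let $\gamma$ be its generator that acts on the normal bundle of $\Sigma$ by
$e^{2\pi ix}$, and put $\delta(x)=\Delta(Z,\gamma)-24x$. By~\eqref{eq:Delta},
\begin{equation}\label{eq:rules}
  \delta(x+1)=\delta(x)-24\;,\qquad\delta(-x)=-\delta(x)\;,\qquad
  \delta(x)=-24x\quad\text{if }2x\in\Z\;.
\end{equation}

\begin{ex}\label{ex:rank1}
We take four families from~\cite[Section~5.2]{GNZ}. They are blow-ups of the Fano threefolds
\[
\begin{array}{llll}
  \cY_2\colon& w^2=X_0^6+F_6&\text{in }\PP(1,1,1,1,3)\;,&\Gamma=\Z/6\;,\\
  \cY_2'\colon& w^2=X_0^5X_1+F_6&\text{in }\PP(1,1,1,1,3)\;,&\Gamma=\Z/5\;,\\
  \cY_4\colon& X_0^4+F_4=0&\text{in }\PP^4\;,&\Gamma=\Z/4\;,\\
  \cY_6\colon& F_2=X_0^3+F_3=0&\text{in }\PP^5\;,&\Gamma=\Z/3\;.
\end{array}
\]
The forms $F_d$ of degree $d$ involve neither $X_0$ nor $w$, the group multiplies $X_0$ by roots of
unity, and $\Sigma=\{X_0=0\}$. The threefold is smooth whenever $\Sigma$ is, provided that the line
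$X_1=0$ is transverse to the sextic for $\cY_2'$, and that the quadric $F_2=0$ in $\PP^4$ is smooth for
$\cY_6$. The blocks are plain, by the Lefschetz hyperplane theorem and Lemma~\ref{lem:cover}. We have
$N=\Z H$ for the hyperplane class $H$, and $n=H^2$ is the subscript of the family.

We evaluate~\eqref{eq:DeltaPts} for $x=1/k$, so $\eps=-1$, using $s(1,m)=\frac{(m-1)(m-2)}{12m}$ and
$s(2,5)=0$. The families $\cY_4$ and $\cY_6$ have no isolated fixpoints. In $\cY_2$ there are two points
$(1{:}0{:}0{:}0{:}\pm1)$ with stabiliser $\Z/3$ and weights $(-1,-1,-1)$. They form one orbit of $\Z/6$,
or two orbits of $\Z/3$, and each orbit contributes $-2$. In $\cY_2'$ there is one point
$(1{:}0{:}0{:}0{:}0)$ with weights $(-1,-1,-3)$, which contributes $-\frac{24}5$. Hence
\begin{equation}\label{eq:deltas}
\begin{aligned}
  \cY_2&\colon\ \delta(\tfrac16)=80-2-4=74\;,&\qquad
  \cY_2&\colon\ \delta(\tfrac13)=16-4-8=4\;,\\
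  \cY_4&\colon\ \delta(\tfrac14)=36-6=30\;,&
  \cY_6&\colon\ \delta(\tfrac13)=16-8=8\;,\\
  \cY_2'&\colon\ \delta(\tfrac15)=\tfrac{288}5-\tfrac{24}5-\tfrac{24}5=48\;.
\end{aligned}
\end{equation}
As a check, the Jacobian rings give $(h^{2,1}_a)_{a>0}=(16,10,4)$ for $\cY_4$ and $(18,15,10,6,3)$ for
$\cY_2$. Then~\eqref{eq:Delta} gives $\Delta=36$ and $\Delta=78$, in agreement with the above.
\end{ex}

The next two examples are blocks with involution of the kinds introduced by Nordstr\"om~\cite{Nor}.

\begin{ex}\label{ex:dP}
Let $S$ be a del Pezzo surface of degree $d$, with $S=\PP^1\times\PP^1$ if $d=8$. Let $g_0,g_1$ be
sections of $-2K_S$ that define smooth transverse curves. The family $\cP_d$ consists of the double
covers
\[
  Z=\{w^2=t_0^2g_0+t_1^2g_1\}\longrightarrow S\times\PP^1\;,
\]
with $\Sigma=\{t_0=0\}$ and the involution $t_0\mapsto-t_0$. These are smooth and have
$-K_Z=[\Sigma]$. Lemma~\ref{lem:cover}, applied to $Z\to S\times\PP^1$ and to $\Sigma\to S$, shows that
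they are plain blocks. The lattice $N$ is $H^2(S)$ with its form doubled, so $\rk N=10-d$ and
$N^*=\frac12N$. Ample classes of $S$ extend to K\"ahler classes of $Z$. We write $c\in N$ for the
pull-back of $-K_S$, so $c^2=2d$. For $d=8$, the rulings give a basis $e_1,e_2$ with $e_i^2=0$ and
$e_1\cdot e_2=2$.
\end{ex}

\begin{ex}\label{ex:flag}
Let $F\subset\PP^2\times\PP^2$ be a smooth divisor of bidegree $(1,1)$, with hyperplane classes $H_1,H_2$.
Let $Y\to F$ be the double cover branched along a smooth anticanonical surface $\Sigma$, with its covering
involution. The blow-ups of these $Y$ form the family $\cF$. They are plain, by Lemma~\ref{lem:cover} and
the Lefschetz hyperplane theorem for $\Sigma\subset F$. We have $N=\Z H_1\oplus\Z H_2$ with $H_i^2=2$ and
$H_1\cdot H_2=4$. Positive combinations of $H_1$ and $H_2$ extend to K\"ahler classes.
\end{ex}

The last family is needed only for Example~\ref{ex:170}.

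\begin{ex}\label{ex:ell}
Let $Y\to\PP^2$ be the Weierstrass fibration
\[
  w^2=y^3+F_8(X_1,X_2)\,y+F_{12}(X_1,X_2)+X_0^{12}\;,
\]
with $\Z/12$ acting on $X_0$. Assume that $\Sigma=\{X_0=0\}$ is smooth and that $\Pic\Sigma$ is spanned by
the section $\sigma$ and the fibre~$e$. Then $Y$ is smooth, and $-K_Y$ is the pull-back $H$ of a line.
Blowing up a smooth elliptic fibre in $\Sigma$ gives the family $\cE$, with $N=\Z\sigma\oplus\Z e$.

The zero section $S\subset Y$ is relatively ample and has normal bundle $-2H$. So $S+2H$ is nef and $S+3H$
is ample. Thus $\sigma+3e$ extends to a K\"ahler class.

Take $\eps=1$. The points in~\eqref{eq:DeltaPts} lie on the fibre $w^2=y^3+1$ over $(1{:}0{:}0)$ and form three
orbits. The origin has $m=12$ and weights $(1,1,-2)$. The points with $y=0$ have $m=6$ and weights $(1,1,4)$.
The points with $w=0$ have $m=4$ and weights $(1,1,2)$. So
\[
  \Delta=-288\cdot\tfrac{55}{72}+12\bigl(\tfrac54+\tfrac12+\tfrac14\bigr)=-196\;.
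\]
\end{ex}

We call $\kappa\in N\otimes\R$ \emph{positive} if it is a positive multiple of $H$ in Example~\ref{ex:rank1},
an ample class of $S$ in Example~\ref{ex:dP}, a positive combination of $H_1,H_2$ in Example~\ref{ex:flag}, or
$\sigma+3e$ in Example~\ref{ex:ell}. A positive class is K\"ahler on a K3 surface whose Picard lattice contains
$N$. So it is not orthogonal to any root, that is, to any vector of square $-2$ in~$N$.

\begin{lem}\label{lem:generic}
Let $\cZ$ be one of these families, let $\kappa\in N\otimes\R$ be positive, and let $\Sigma$ be a K3 surface
with $\Pic\Sigma=N$ on which $\kappa$ is K\"ahler. Then $\Sigma$ is the divisor of a block in $\cZ$ with
polarising lattice $N$, and $\kappa$ extends to a K\"ahler class of that block. For the families of
Example~\ref{ex:rank1}, the same holds if $\Pic\Sigma$ is any orthogonal direct sum $N\oplus R$.
\end{lem}

\begin{proof}
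For Example~\ref{ex:rank1}, the class $H$ is ample and primitive, and every curve has degree divisible by $n$. By
Saint-Donat~\cite{SD}, $\Sigma$ is a double plane with smooth branch sextic if $n=2$, a smooth quartic if $n=4$,
and a complete intersection of a quadric and a cubic if $n=6$. In the last case the quadric is smooth. Otherwise it
would contain planes, and these would cut out curves of degree~$3$. So $\Sigma$ has equations of the required form.

For $\cP_d$, the lattice $N$ is 2-elementary. Hence the map that is $1$ on $N$ and $-1$ on $N^\perp$ is integral. It
is a Hodge isometry fixing $\kappa$, so by the Torelli theorem it is induced by an involution. By Nikulin's
classification~\cite[Theorem~4.2.2]{Nik2}, the fixpoint set is a single curve of genus $11-\rk N\ge2$. The quotient
$S$ is therefore a smooth rational surface with $-K_S$ nef and big. A $(-2)$-curve on $S$ would miss the branch
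curve and lift to two disjoint $(-2)$-curves that are swapped by the involution. This is impossible, because the
involution acts trivially on $\Pic\Sigma$. So $S$ is a del Pezzo surface. By Lemma~\ref{lem:cover}, $N$ is the
pull-back of $H^2(S)$, and $\kappa$ comes from an ample class. Let $g_1$ define the branch curve, and choose $g_0$
generally in the base point free system $|-2K_S|$.

The case of $\cF$ goes back to Wehler~\cite{Weh}. The lattice represents neither $0$ nor $-2$. So the systems $|H_i|$
have only reduced irreducible members, and define finite double covers of $\PP^2$. Since $h^0(H_1+H_2)=8<9$, the image
of $\Sigma$ in $\PP^2\times\PP^2$ lies in a divisor $F$ of bidegree $(1,1)$. Irreducibility and $H_1\ne H_2$ exclude
bilinear equations of rank at most~$2$, so $F$ is smooth. The map $\Sigma\to F$ is birational onto its image, as
otherwise the two double covers would coincide. From $H_i^2=2$ we see that the image is anticanonical. So the conductor
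of its normalisation $\Sigma$ is trivial, and $\Sigma$ embeds.

For $\cE$, the class $e$ defines an elliptic fibration with section $\sigma$ and irreducible fibres. So $\Sigma$ equals
its Weierstrass model.
\end{proof}

\subsection{Matchings}

The next proposition is an instance of the matching method of~\cite{CHNP2} and~\cite[Section~6]{Nor}. We give a direct
proof for the configurations that we need.

\begin{prop}\label{prop:match}
Let $\cZ_-$ be a family from Example~\ref{ex:rank1}, with $H^2=n$. Let $\cZ_+$ be any of the families above, with lattice
$N$, and let $\kappa\in N^*$ be positive with $\kappa^2<n$. Then there are blocks $Z_\pm\in\cZ_\pm$ with hyper-K\"ahler
structures as in Theorem~\ref{thm:glue}, such that $\cos\thet=\sqrt{\kappa^2/n}$ and $N_++N_-$ is primitive of rank
$\rk N+1$. For every normalised torus matching with this angle, $\sign Q=2-\rk N$.
\end{prop}

\begin{proof}
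Give $P=N\oplus\Z H$ the even form that extends the given ones by $y\cdot H=y\cdot\kappa$ for $y\in N$. The vector
$H-\kappa$ is orthogonal to $N$ and has square $n-\kappa^2>0$. So $P$ has signature $(2,\rk N-1)$. Its rank is at most
$10$, so it embeds primitively in $L$ by~\cite[Theorem~1.12.4]{Nik1}.

Let $w^I_+$ and $w^J_+$ be the unit vectors in the directions of $\kappa$ and $H-\kappa$. The lattice $P^\perp$ has a
positive direction. Choose $w^K_+\in P^\perp\otimes\R$ of square $1$ outside countably many hyperplanes, so that the only
vectors of $L$ orthogonal to it are those of $P$. The vectors of $L$ orthogonal to all three classes then form the lattice
$R=N\cap\kappa^\perp$, which contains no roots. By the surjectivity of the period map for K\"ahler K3 surfaces and Yau's
theorem~\cite{Huy}, the three classes come from a hyper-K\"ahler structure $(\omega^I_+,\omega^J_+,\omega^K_+)$. Define the
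second structure by~\eqref{eq:hk}. Then $[\omega^I_-]=H/\sqrt n$, and $[\omega^J_-]$ is a multiple of
$n\kappa-\kappa^2H$.

The two Picard lattices are
\[
  P\cap(H-\kappa)^\perp=N\qquad\text{and}\qquad P\cap(n\kappa-\kappa^2H)^\perp=\Z H\oplus R\;,
\]
and the last sum is orthogonal. Lemma~\ref{lem:generic} now provides both blocks, with $N_++N_-=P$.

Finally, $Q$ is negative definite on $R\otimes\R$, which has dimension $\rk N-1$. Its $Q$-orthogonal complement is spanned
by $\kappa$ and $H$. There $Q$ has matrix
$\bigl(\begin{smallmatrix}x_+\kappa^2&\kappa^2\\\kappa^2&x_-n\end{smallmatrix}\bigr)$, of rank and signature~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:values}]
Each row of Table~\ref{tab:main} lists families $\cZ_\pm$ of plain blocks, slopes $x_\pm$ whose denominators divide the
respective group orders, and a positive class $\kappa\in N_+^*$ with
\[
  \kappa^2=n\,x_+x_-<n\;,
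\]
where $n$ is the subscript of $\cZ_-$. Lemma~\ref{lem:slopes}, Proposition~\ref{prop:match} and Theorem~\ref{thm:glue}
produce a closed 2-connected manifold with holonomy $G_2$. By~\eqref{eq:simple}, it has
\[
  \bar\nu=\delta_-+\delta_++3(\rk N_+-2)\;,
\]
where $\delta_\pm=\delta(x_\pm)$ is given by~\eqref{eq:rules} and~\eqref{eq:deltas}. The first 24 rows realise
$|\bar\nu|=1,\dots,24$, and reversing the orientation changes the sign of $\bar\nu$. The value $0$ is taken by all ordinary
twisted connected sums~\cite{CGN}, many of which are 2-connected~\cite{CHNP2}.
\end{proof}

\begin{table}[tb]
\[
\begin{array}{r@{\qquad}ccr@{\qquad}cccccr}\toprule
\bar\nu&\cZ_-&x_-&\delta_-&\cZ_+&\rk N_+&\kappa&\kappa^2&x_+&\delta_+\\\midrule
-1&\cY_2&1/6&74&\cY_4&1&H/2&1&3&-72\\
2&\cY_2&1/6&74&\cP_8&2&(e_1+e_2)/2&1&3&-72\\
3&\cY_4&1/4&30&\cP_1&9&c&2&2&-48\\
-4&\cY_6&1/3&8&\cP_8&2&(e_1+e_2)/2&1&1/2&-12\\
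5&\cY_6&1/3&8&\cP_1&9&c&2&1&-24\\
6&\cY_4&1/4&30&\cP_8&2&(e_1+e_2)/2&1&1&-24\\
-7&\cY_6&1/3&8&\cY_4&1&H/2&1&1/2&-12\\
-8&\cY_2&1/3&4&\cF&2&(H_1+H_2)/6&1/3&1/2&-12\\
9&\cY_4&1/4&30&\cP_3&7&c/2&3/2&3/2&-36\\
-10&\cY_6&4/3&-16&\cP_2&8&c&4&1/2&-12\\
-11&\cY_2'&1/5&48&\cY_6&1&H/3&2/3&5/3&-56\\
-12&\cY_2'&1/5&48&\cP_8&2&(e_1+e_2)/2&1&5/2&-60\\
13&\cY_6&1/3&8&\cY_6&1&H/3&2/3&1/3&8\\
14&\cY_6&1/3&8&\cP_2&8&c/2&1&1/2&-12\\
15&\cY_4&1/4&30&\cY_2&1&H/2&1/2&1/2&-12\\
-16&\cY_6&1/3&8&\cP_8&2&(e_1+2e_2)/2&2&1&-24\\
17&\cY_2&1/6&74&\cY_4&1&H/4&1/4&3/4&-54\\
-18&\cY_4&1/4&30&\cP_8&2&(e_1+2e_2)/2&2&2&-48\\
-19&\cY_6&1/3&8&\cY_2&1&H&2&1&-24\\
20&\cY_2&1/6&74&\cP_2&8&c/2&1&3&-72\\
-21&\cY_4&1/4&30&\cY_2&1&H&2&2&-48\\
-22&\cY_6&1/3&8&\cP_6&4&c/2&3&3/2&-36\\
-23&\cY_6&2/3&-32&\cP_1&9&c&2&1/2&-12\\
24&\cY_4&1/4&30&\cP_2&8&c/2&1&1&-24\\\midrule
-134&\cY_2&11/6&-122&\cF&2&(4H_1+H_2)/6&11/6&1/2&-12\\\bottomrule
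\end{array}
\]
\caption{2-connected extra-twisted connected sums. The rows with $\rk N_+=1$ belong to the class enumerated
in~\cite{GNZ}.}
\label{tab:main}
\end{table}

\begin{rmk}
The row with $\bar\nu=-11$ is entry 228 of~\cite{GNZ}, and we recover the value found there. The row with $\bar\nu=2$ has
$k_+=1$, $k_-=6$, $r_+=1$, $r_-=q=3$ and $m_\rho=0$. Theorem~\ref{thm:GNZ} gives
$-2+24(\frac23-\frac16-\frac13)=2$, as it should.
\end{rmk}

\begin{ex}\label{ex:170}
Take $\cZ_+=\cE$ with $k_+=12$ and $\eps_+=1$, and $\cZ_-=\cY_6$ with $k_-=1$. Choose orthogonal vectors with
$|\mu_+|^2=2|\lambda_+|^2$, and put $\mu_-=\beta_+$ and $\lambda_-=4\beta_+-\lambda_+$. This is a torus matching with
\[
  (p,q,r_+,r_-)=(4,1,1,8)\;,\qquad x_+=\tfrac23\;,\qquad x_-=1\;,\qquad b=1\;.
\]
The class $\kappa=\sigma+3e$ has $\kappa^2=4=6x_+x_-$, so Proposition~\ref{prop:match} applies and gives $\sign Q=0$. We
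obtain a manifold with holonomy $G_2$ and fundamental group $\Z/4$. By~\eqref{eq:general},
\[
  \bar\nu(M)=-196-6\cdot\tfrac53+288\cdot\tfrac18=-170\;.
\]
\end{ex}

\section{Proofs of three auxiliary lemmas}\label{sec:proofs}

\subsection{The Lefschetz formula}

\begin{proof}[Proof of Lemma~\ref{lem:lef}]
For a component $F$ of $X^g$, let $z_j$ be the Chern roots of $TF$. Let $y_l$ be the Chern roots of the normal bundle, and
$\zeta_l\ne1$ the corresponding eigenvalues of $g$. The holomorphic Lefschetz formula~\cite[Theorem~4.6]{AS} for the bundles
$\Omega^u_X$ gives
\[
  \sum_{u,v}(-1)^{u+v}(1+t)^u\tr(g^*|H^{u,v})
  =\sum_F\int_F\prod_j\Bigl(z_j-\frac{t\,z_j}{e^{z_j}-1}\Bigr)
  \prod_l\Bigl(1-\frac{t\,\zeta_le^{-y_l}}{1-\zeta_le^{-y_l}}\Bigr)\;.
\]
Compare the coefficients of $t$, using $z/(e^z-1)=1-z/2+\cdots$. In degree $\dim F$, only multiples of $\prod_jz_j$ survive,
and
\[
  T_X(g)=\sum_F\chi(F)\Bigl(\frac{\dim F}2+\sum_l\frac{\zeta_l}{\zeta_l-1}\Bigr)\;.
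\]
The claim follows because $\zeta/(\zeta-1)=\frac12(1-i\cot\frac\alpha2)$ for $\zeta=e^{i\alpha}\ne1$.
\end{proof}

\subsection{The three-term relation}

For $G=\bigl(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\bigr)\in SL(2,\Z)$ with $c\ne0$, Rademacher's function
\begin{equation}\label{eq:Phi}
  \Phi(G)=\frac{a+d}c-12\sign(c)\,s(a,|c|)
\end{equation}
is an integer, and $\Phi(G^{-1})=-\Phi(G)$. If $G_1G_2G_3=1$ and the lower left entries $c_1,c_2,c_3$ are non-zero, then
$\sum_i\Phi(G_i)=-3\sign(c_1c_2c_3)$; see~\cite[Chapter~4]{RG}.

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Complete $u,v,w$ to oriented bases $(u,u')$, $(v,v')$, $(w,w')$, and let $G_1,G_2,G_3$ be the successive changes of basis.
Then
\[
  \Phi(G_1)=\frac{\det(v,u')+\det(u,v')}{c_1}-S(u,v)\;,
\]
and cyclically. In the sum of the three equations, the terms containing $u'$ add up to
\[
  \frac{\det(v,u')}{c_1}+\frac{\det(w,u')}{c_3}=-\frac{c_2}{c_1c_3}\;,
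\]
because $c_2u+c_3v+c_1w=0$. The terms containing $v'$ and $w'$ are analogous, and the claim follows.
\end{proof}

\subsection{Cyclic covers}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
The cover $Y$ is a hypersurface in the total space $E\simeq X$ of $\mathcal L$. The one-point compactification
$\hat E=E\cup\{o\}$ is the projective cone over $(X,\mathcal L)$, and $Y$ is an ample divisor in $\hat E$ that misses the vertex
$o$. So $\hat E\setminus Y$ is an affine variety of dimension $n+1$, and it has no cohomology above degree $n+1$
by~\cite{Hamm}. By Lefschetz duality,
\[
  H_j(E,Y)\cong H^{2n+2-j}(\hat E\setminus Y,o)=0\qquad\text{for }j\le n\;.\qedhere
\]
\end{proof}

\end{document}
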